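\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}
\newtheorem{ex}[equation]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\kb}{\bar{\Bbbk}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\q}{\mathfrak q}
\newcommand{\ce}{\mathfrak c}
\newcommand{\el}{\mathfrak l}
\newcommand{\mm}{\mathfrak m}
\newcommand{\rr}{\mathfrak r}
\newcommand{\es}{\mathfrak s}
\newcommand{\te}{\mathfrak t}
\newcommand{\ut}{\mathfrak u}
\newcommand{\z}{\mathfrak z}
\newcommand{\ty}[2]{\mathbf{#1}_{#2}}
\newcommand{\Sym}{\operatorname{Sym}}
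\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Quasi-reductive Lie algebras]{Dixmier's rationality problem for
quasi-reductive Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
Throughout, $\kk$ is an arbitrary field of characteristic zero, with algebraic
closure $\kb$. Let $Q$ be a connected linear algebraic group over $\kk$ with
Lie algebra $\q$. The index of $\q$ gives the transcendence degree of the field
$\kk(\q^*)^Q$ of coadjoint invariants. A much finer question is whether this
field is \emph{rational}, that is, purely transcendental over $\kk$. For
$\kk=\kb$, the field is isomorphic to the centre of the skew field of fractions
of $U(\q)$ \cite{RV}, and the question is the fourth problem in Dixmier's book
\cite{Di}. Positive answers are surveyed by Ooms \cite{Oo}. They include the
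solvable, reductive and square integrable algebras, the algebraic Lie algebras
of dimension at most $9$, and those having a polynomial semi-centre or an affine
slice.

Our starting point is the article \cite{Pa} of Panyushev. Extending a theorem of
Ra\"\i s \cite{Ra}, he proved two assertions for every seaweed subalgebra $\q$
of $\mathfrak{sl}_n$ or $\mathfrak{sp}_{2n}$:
\begin{itemize}
\item[\sf (i)] $\kk(\q^*)^Q$ is rational;
\item[\sf (ii)] the coadjoint stabiliser of a general point is a finite
extension of a torus.
\end{itemize}
He noticed that his induction never yields one of them without the other. We
show that this is a general law: {\sf (ii)} implies {\sf (i)} for \emph{every}
algebraic Lie algebra. In fact, a little less than {\sf (ii)} is needed.
Following \cite{DKT}, call $\q$ \emph{quasi-reductive} if, for some
$\xi\in\q^*\otimes\kb$, the image of the stabiliser $Q_\xi$ in $GL(\q)$ is
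reductive.

\begin{thm}\label{main}
If $\q$ is quasi-reductive, then $\kk(\q^*)^Q$ is rational over $\kk$.
\end{thm}

Quasi-reductive algebras originate in Duflo's work on harmonic analysis
\cite{Du}. Every real algebraic group with an irreducible representation that is
square integrable modulo the centre has a quasi-reductive Lie algebra. The class
also contains the reductive, Frobenius and square integrable algebraic Lie
algebras, the Borel subalgebras, and the above seaweeds. It is regarded as too
large to be classified \cite{MY}.

The closest earlier result is due to Duflo, Khalgui and Torasso \cite{DKT}, see
also \cite{MY}. They describe the general coadjoint orbits of a quasi-reductive
group in terms of the adjoint orbits of a \emph{maximal reductive stabiliser}.
This stabiliser can be disconnected, and its component group was left
undetermined in \cite{MY}. One is thus led to the quotient of a vector space by
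a finite group that need not be generated by reflections
(Example~\ref{ex1}). Such quotients can be irrational even over $\mathbb C$
\cite{Sa}.

We control this finite group as follows. The stabiliser is reached from $Q$ by a
chain of passages to the stabiliser of a point in a dense orbit of an affine
space. In Section~\ref{adm} we introduce a transitive property of subgroups,
\emph{admissibility}, and state that every such passage is admissible
(Theorem~\ref{pv}). Roughly speaking, the quotient by the newly created
components can be linearised, equivariantly and inside the space of basic
invariants of the previous group. Theorem~\ref{main} is deduced in
Section~\ref{coad}. Theorem~\ref{pv} is proved in Sections~\ref{one}
and~\ref{many}. The Sato--Kimura classification does not suffice for this,
because the intermediate groups are disconnected. We must also treat
prehomogeneous sums of several conjugate irreducible modules, which is done in
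Section~\ref{many}.

We make no claim about algebras that are not quasi-reductive, such as the
parabolic subalgebras in the last section of \cite{Pa}. Some hypothesis is
certainly needed in Theorem~\ref{main}, see Example~\ref{ex2}.

\section{Preliminaries on basic invariants and prehomogeneous spaces}

\noindent
Algebraic groups are linear, defined over $\kk$, and possibly disconnected.
Orbits, maximal tori and weights are taken over $\kb$. Put
$\cG=\operatorname{Gal}(\kb/\kk)$ and $\Gamma(H)=(H(\kb)\rtimes\cG)/H^0(\kb)$.
A \emph{$\Gamma(H)$-module} is a finite-dimensional $\QQ$-vector space with an
action of $\Gamma(H)$ having open kernel. We write $M\le M'$ if $M$ is
isomorphic to a submodule of $M'$. The sign $\approx$ denotes an equivariant
birational equivalence over $\QQ$.

Let $T$ be a maximal torus of $H$, with character group $X(T)$. Set
\[
 \cI(H)=\Sym\bigl(X(T)\otimes\QQ\bigr)^{N_{H^0}(T)} .
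\]
This is a graded polynomial algebra. It depends only on the reductive quotient
of $H^0$, is contravariant in $H$, and carries an action of $\Gamma(H)$. Let
$P(H)$ be the tangent space of $\operatorname{Spec}\cI(H)$ at the origin.
Choosing a stable graded space of generators, we identify $\cI(H)$ with
$\QQ[P(H)]$ equivariantly. If $K$ is normal in $H$, then $H^0$ acts trivially on
$P(K)$, and
\begin{equation}\label{sum}
 P(H)\simeq P(K)\oplus P(H/K)
\end{equation}
as $\Gamma(H)$-modules. Indeed, the reductive quotient of $H^0$ is isogenous to
the product of those of $K^0$ and $(H/K)^0$.

\begin{lem}\label{descent}
Let $L$ be reductive. If $P(L)/L\approx M$ for a $\cG$-module $M$, then
$\kk(\el^*)^L$ is rational over $\kk$.
\end{lem}
\begin{proof}
We have $\el^*\simeq\el$. By Chevalley's restriction theorem, $\kb(\el)^{L^0}$
is the field of fractions of $\kb\otimes\cI(L)$, compatibly with $\Gamma(L)$.
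Hence $\kk(\el)^L\simeq\kb(M)^{\cG}$. By Galois descent, this is the function
field of the $\kk$-vector space $(\kb\otimes M)^{\cG}$.
\end{proof}

A module is \emph{prehomogeneous} if it contains a dense orbit. The points of
this orbit are called \emph{generic}.

\begin{lem}\label{onto}
Let $G$ be connected and $v$ a generic point of a prehomogeneous $G$-module $V$.
\begin{itemize}
\item[\sf (i)] The image of $\cI(G)\to\cI(G_v)$ equals $\cI(G_v)^{G_v}$.
\item[\sf (ii)] If there are no non-constant semi-invariants on $V$, then $G_v$
is connected.
\end{itemize}
\end{lem}
\begin{proof}
We work over $\kb$. For any $S$, the $S$-equivariant Chow ring of a point,
tensored with $\QQ$, is $\cI(S)^S$. For connected reductive groups, see
\cite{EG}. The general case follows by passing to a Levi subgroup and taking
invariants of the component group. Now the restriction
$A^*_G=A^*_G(V)\to A^*_G(G{\cdot}v)=A^*_{G_v}$ to an open subset is onto, which
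gives {\sf (i)}. In {\sf (ii)}, the complement of $G{\cdot}v$ has codimension at
least two. So $G/G_v$ is simply connected, and the covering $G/G_v^0\to G/G_v$
is trivial.
\end{proof}

We use two classification theorems, for $\kk=\kb$. The full tables are
reproduced in \cite{Gl}. Groups are given up to isogeny, and modules up to
automorphisms of the group.

\begin{thm}[{\cite[\S\,7]{SK}}]\label{SK}
Let $G'\ne1$ be semisimple and $V$ an almost faithful irreducible $G'$-module
that is prehomogeneous for $G'\times\Gm$. Suppose that no simple factor acts on
its tensor factor $E$ as $SL(E)$ with $2(\dim E)^2>\dim V$. Then either $V$ has
no non-constant semi-invariants and is one of
\begin{gather*}
 (SL_{2m+1},\Lambda^2),\quad (SL_{2m+1}\times SL_2,\Lambda^2\otimes2)\quad
 (m\ge2),\\
 (Sp_{2n}\times SL_{2m+1},\,2n\otimes(2m+1))\quad(m\ge0),\qquad (Spin_{10},16),
\end{gather*}
or it occurs in the following table. Numbers denote modules of that dimension,
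$\el$ is the reductive part of the generic stationary subalgebra for
$G'\times\Gm$, and $\ty Tr$ is an $r$-dimensional centre.
\end{thm}
{\small
\[
\begin{array}{lll|lll}
G'&V&\el&G'&V&\el\\ \hline
SL_n&\Sym^2&\mathfrak{so}_n& Spin_7&8&\ty G2\\
SL_{2n}&\Lambda^2&\ty Cn& Spin_7\times SL_2&8\otimes2&\ty A2+\ty T1\\
SL_2&\Sym^3&0& Spin_7\times SL_3&8\otimes3&2\ty A1\\
SL_6&\Lambda^3&2\ty A2& Spin_9&16&\ty B3\\
SL_7&\Lambda^3&\ty G2& Spin_{10}\times SL_2&16\otimes2&\ty G2+\ty A1\\
SL_8&\Lambda^3&\ty A2& Spin_{10}\times SL_3&16\otimes3&2\ty A1\\
SL_3\times SL_2&\Sym^2\otimes\,2&0& Spin_{11}&32&\ty A4\\
SL_6\times SL_2&\Lambda^2\otimes2&3\ty A1& Spin_{12}&32&\ty A5\\
SL_5\times SL_3&\Lambda^2\otimes3&\ty A1& Spin_{14}&64&2\ty G2\\
SL_5\times SL_4&\Lambda^2\otimes4&0& G_2&7&\ty A2\\
SL_3^2\times SL_2&3\otimes3\otimes2&\ty T2& G_2\times SL_2&7\otimes2&\ty A1+\ty T1\\
Sp_{2n}\times SL_{2m}&2n\otimes2m&\ty Cm+\ty C{n-m}& E_6&27&\ty F4\\
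Sp_{2n}\times SO_3&2n\otimes3&\ty C{n-2}+\ty T1& E_6\times SL_2&27\otimes2&\ty D4\\
Sp_6&\Lambda^3_0&\ty A2& E_7&56&\ty E6\\
SO_n\times SL_m&n\otimes m&\mathfrak{so}_m+\mathfrak{so}_{n-m}&&&
\end{array}
\]}

\begin{thm}[\cite{Ki}]\label{Kim}
Let $L$ be simple and $E$ a non-trivial irreducible module on which $L$ acts
neither as $SL(E)$ nor as $Sp(E)$. Suppose that a sum $V$ of $s\ge2$ twists of
$E$ by automorphisms of $L$ is prehomogeneous for $L\times\Gm^s$. Then $(L,V)$
is one of the following:
\begin{itemize}
\item $(SL_{2m+1},\Lambda^2\oplus\Lambda^2)$, where $L$ itself has a dense
orbit;
\item $(Spin_8,8\oplus8')$, with generic stationary subalgebra $\ty G2$;
\item $(Spin_{10},16\oplus16)$, with generic stationary subalgebra
$\ty G2+\ty T1$.
\end{itemize}
\end{thm}

\section{On admissible subgroups}\label{adm}

\noindent
Let $S\subset H$ be a subgroup with $SH^0=H$, and put $\Delta=S\cap H^0$. The
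map $\Gamma(S)\to\Gamma(H)$ is onto, with kernel $\Delta/S^0$.

\begin{df}
The subgroup $S$ is \emph{admissible} in $H$ if, for every
$\Gamma(S)$-submodule $N\subset P(S)$ with $N^\Delta=0$, there is a
$\Gamma(H)$-module $M$ such that
\[
 N/\Delta\approx M\qquad\text{and}\qquad M\oplus P(S)^\Delta\le P(H).
\]
\end{df}

For example, $H$ is admissible in itself. The following is our main tool. Here
$H$ need be neither connected nor reductive.

\begin{thm}\label{pv}
Let $H$ act by affine transformations on an affine space $A$, and let $v$ be a
$\kk$-point whose orbit is dense. Then $H_v$ is admissible in $H$.
\end{thm}

Note that $H_vH^0=H$, since the dense orbit is irreducible. The proof is given
in Sections~\ref{one} and~\ref{many}. It rests on three lemmas.

\begin{lem}\label{trans}
If $S'$ is admissible in $S$ and $S$ is admissible in $H$, then $S'$ is
admissible in $H$.
\end{lem}
\begin{proof}
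Put $\Delta_1=S\cap H^0$, $\Delta_2=S'\cap S^0$ and $\Delta=S'\cap H^0$, so that
$\Delta/\Delta_2=\Delta_1/S^0$. Let $N\subset P(S')$ with $N^\Delta=0$. Write
$N=N_1\oplus N_2$, where $N_1=N^{\Delta_2}$. There is a $\Gamma(S)$-module $M_2$
with
\[
 N_2/\Delta_2\approx M_2,\qquad M_2\oplus P(S')^{\Delta_2}\le P(S).
\]
Write $M_2=M_2^{\Delta_1}\oplus M_2'$. The module $M_2'\oplus N_1$ embeds in
$P(S)$ and has no non-zero $\Delta_1$-invariants. So there is a
$\Gamma(H)$-module $M_1$ with
\[
 (M_2'\oplus N_1)/\Delta_1\approx M_1,\qquad M_1\oplus P(S)^{\Delta_1}\le P(H).
\]
Put $M=M_1\oplus M_2^{\Delta_1}$. Then
$N/\Delta\approx(M_2\oplus N_1)/\Delta_1\approx M$, and
$M\oplus P(S')^\Delta\le M_1\oplus P(S)^{\Delta_1}\le P(H)$.
\end{proof}

\begin{lem}\label{normal}
Let $SH^0=H$, and let $K\subset H^0$ be a normal subgroup of $H$ such that
$\cI(K)\to\cI(K\cap S)$ is onto. If $SK/K$ is admissible in $H/K$, then $S$ is
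admissible in $H$. If $K\subset S$, the converse also holds.
\end{lem}
\begin{proof}
By \eqref{sum}, $P(S)=P(K\cap S)\oplus P(SK/K)$ and $P(H)=P(K)\oplus P(H/K)$.
The hypothesis gives $P(K\cap S)\le P(K)$. In particular, $\Delta$ acts
trivially on $P(K\cap S)$. Hence the same modules $N$ are to be tested for both
pairs, and the same $M$ serves. If $K\subset S$, the summand $P(K)$ can be
cancelled.
\end{proof}

Let $P_0$ be the sum of the non-trivial $\Delta$-isotypic components of $P(S)$,
and let $\bar\Delta\subset\bar S$ be the images of $\Delta$ and $S$ in
$GL(P_0)$.

\begin{lem}\label{crit}
Let $\kk=\kb$, and let $S$ be the stabiliser of a generic point of a
prehomogeneous $H$-module. Then $S$ is admissible in each of the following
cases:
\begin{itemize}
\item[\sf (a)] $\bar\Delta$ is generated by reflections (for instance, is
trivial);
\item[\sf (b)] $|\bar\Delta|=2$ and $\bar S$ is an elementary Abelian $2$-group;
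\item[\sf (c)] $\bar S=\bar\Delta$ has order $3$ and $\dim P_0=2$;
\item[\sf (d)] $P_0$ is the reflection representation of $\mathfrak S_3$, and
$\bar\Delta=\{\pm1\}\subset\bar S\subset\{\pm1\}\times\mathfrak S_3$.
\end{itemize}
\end{lem}
\begin{proof}
Let $N\subset P_0$ be a submodule and $\Theta$ the tangent space of $N/\Delta$
at the origin. By Lemma~\ref{onto}{\sf (i)}, there are equivariant closed
embeddings
\[
 N/\Delta\times P(S)^\Delta\hookrightarrow P(S)/\Delta\hookrightarrow P(H).
\]
Hence $\Theta\oplus P(S)^\Delta\le P(H)$. It thus suffices to find $M\le\Theta$
with $N/\Delta\approx M$.

{\sf (a)} Here $\Delta$ acts on $N$ as a reflection group. So $\QQ[N]^\Delta$ is
polynomial, and $M=\Theta$ will do.

{\sf (b)} Here $\bar\Delta=\{\pm1\}$ and $\Theta=\Sym^2N$. Choose coordinates
$x_1,\dots,x_r$ on $N$ that are eigenvectors of $\bar S$. Take for $M$ the space
with coordinates $x_1^2,x_1x_2,\dots,x_1x_r$.

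{\sf (c)} We may assume that $N=P_0=\{x\in\QQ^3\mid\sum x_i=0\}$, with the
cyclic action. The invariants are generated by the elementary symmetric
functions $f_2,f_3$ and the Vandermonde determinant $\delta$. Since
$\delta^2=-4f_2^3-27f_3^2$, the functions $f_3/f_2$ and $\delta/f_2$ generate
the field of invariants. Take the trivial module $M=\QQ^2\le\QQ^3=\Theta$.

{\sf (d)} If $\dim N\le1$, argue as in {\sf (a)}. If $N=P_0$, the
$\mathfrak S_3$-equivariant map $x\mapsto f_3(x)x/f_2(x)$ has the form
$t\mapsto ct^2$ on a general line through $0$. So it induces a birational map
from $N/\{\pm1\}$ to the reflection representation $M$ of $\mathfrak S_3$.
Finally, $\Theta=\Sym^2N=\QQ\oplus M$.
\end{proof}

\section{The coadjoint representation of quasi-reductive Lie algebras}
\label{coad}

\noindent
In this section we derive Theorem~\ref{main} from Theorem~\ref{pv}. The
reduction step in the next proof is the one used in Duflo's Mackey theory
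\cite{Du}, and is close to those of \cite{Ra,Pa}. What is new is the
admissibility of the resulting subgroup.

\begin{prop}\label{chain}
Let $U$ be a normal unipotent subgroup of $H$, and let $\chi\in\ut^*$ be fixed
by $H$. Put $A=\{\xi\in\h^*\mid\xi|_\ut=\chi\}$. Suppose that $H_\xi^0/U$ is a
torus for all $\xi$ in a dense open subset of $A$. Then there is an admissible
subgroup $S\subset H$, with Levi subgroup $L$, such that
$\kk(A)^H\simeq\kk(\el^*)^L$.
\end{prop}
\begin{proof}
Note that $U$ acts trivially on $A$. Let $R$ be the unipotent radical of $H$. If
$R=U$, then $H=L\ltimes U$ and $A\simeq\el^*$ by restriction, so we take $S=H$.
Otherwise we use induction on $\dim H/U$.

$1^o$. Choose a $\kk$-point $\xi_0$ in the given open set, and put
$\nu=\xi_0|_\rr$. The annihilator of $\h{\cdot}\nu$ in $\rr$ is
$\h_{\xi_0}\cap\rr=\ut$. Hence $H{\cdot}\nu$ is dense in the affine space of all
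extensions of $\chi$ to $\rr$. By Theorem~\ref{pv}, $H_1=H_\nu$ is admissible in
$H$. Moreover, $\kk(A)^H\simeq\kk(F)^{H_1}$, where
$F=\{\xi\in\h^*\mid\xi|_\rr=\nu\}$.

$2^o$. Put $U_1=R_\nu$ and $\chi_1=\nu|_{\ut_1}$, and let $A_1\subset\h_1^*$ be
the corresponding affine space. The restriction map $\rho:F\to A_1$ is onto, and
its fibres are cosets of $(\h_1+\rr)^\perp$. For $x\in\ut_1$ and $\xi\in F$, the
form $x{\cdot}\xi=-\nu([x,\cdot\,])$ vanishes on $\h_1+\rr$. In particular, it
is killed by $\rr$, so $\exp(x){\cdot}\xi=\xi+x{\cdot}\xi$. The map
$x\mapsto x{\cdot}\xi$ has kernel $\ut$, and
\[
 \dim(\h_1+\rr)^\perp=\dim H{\cdot}\nu-\dim R{\cdot}\nu=\dim\ut_1-\dim\ut .
\]
Therefore the fibres of $\rho$ are exactly the $U_1$-orbits. It follows that
$\kk(F)^{H_1}\simeq\kk(A_1)^{H_1}$ and $(H_1)_{\rho(\xi)}=H_\xi U_1$.

$3^o$. Thus $(H_1,U_1,\chi_1)$ satisfies the hypothesis, and
$\dim H_1/U_1\le\dim H/R<\dim H/U$. We conclude by induction and
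Lemma~\ref{trans}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Z$ be the unipotent part of the centre of $Q$. Steps $1^o$ and $2^o$ are
essentially contained in \cite[\S\,3]{DKT}.

$1^o$. By hypothesis, there is $\xi$ over $\kb$ such that
$Q_\xi^0=G_1\times Z$ with $G_1$ reductive. Choose a $G_1$-stable decomposition
$\q=\g_1\oplus\z\oplus\mm$ and a regular semisimple $\eta\in\g_1^*$, extended by
zero. The three summands are mutually orthogonal for the form
$(\xi+\varepsilon\eta)([\,\cdot\,,\cdot\,])$. For general $\varepsilon$, this
form is non-degenerate on $\mm$. After changing $\xi$, we therefore have
$\q_\xi=\es:=\te\oplus\z$, where $T$ is a torus.

$2^o$. Let $C$ be the centraliser of $T$ and $W=N_Q(T)/C$. Identify $\ce^*$ with
$(\q^*)^T$. The set $\Omega=\{\zeta\in\ce^*\mid\q_\zeta=\es\}$ is open and
contains $\xi$. For $\zeta\in\Omega$ we have $\q{\cdot}\zeta=\es^\perp$. Hence
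$\q{\cdot}\zeta+\ce^*=\q^*$, and $Q{\cdot}\Omega$ is open in $\q^*$. In
particular, we may take $\xi$ and $T$ to be defined over $\kk$.

Taking $T$-invariants gives $\ce{\cdot}\zeta=\es^\perp\cap\ce^*$. So the
$C$-orbits are open in the fibres of the restriction map $\Omega\to\es^*$. The
non-empty fibres are irreducible, hence are single orbits. Also, an element of
$Q$ carrying a point of $\Omega$ into $\Omega$ normalises $T$. Consequently
\[
 \kk(\q^*)^Q\simeq\kk(\Omega)^{N_Q(T)}\simeq\kk(\te^*\oplus\z^*)^W .
\]
Since $W$ acts trivially on $\z^*$, this field is purely transcendental over
$\kk(\te^*)^W$. Put $A=\{\zeta\in\q^*\mid\zeta|_\z=\xi|_\z\}$. The same
argument, applied to $\Omega\cap A$, gives $\kk(A)^Q\simeq\kk(\te^*)^W$.

$3^o$. Proposition~\ref{chain} applies to $(Q,Z,\xi|_\z)$. Hence
$\kk(\te^*)^W\simeq\kk(\el^*)^L$, where $L$ is a Levi subgroup of an admissible
subgroup $S\subset Q$. As $Q$ is connected, $\Delta=S$ and $\Gamma(Q)=\cG$.
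Taking $N=P_0$ in the definition, we obtain
$P(L)/L=P(S)/S\approx M\oplus P(S)^S$. Now apply Lemma~\ref{descent}.
\end{proof}

\begin{cor}
Let $\kk=\kb$ and let $\q$ be quasi-reductive. Then the centre of the skew field
of fractions of $U(\q)$ is rational. So is the field of fractions of the algebra
spanned by the semi-invariants in $\kk[\q^*]$.
\end{cor}
\begin{proof}
The first assertion follows from \cite{RV}. The second field is generated by the
rational semi-invariants, whose weights form a lattice. Semi-invariants whose
weights are a basis of this lattice generate it freely over $\kk(\q^*)^Q$.
\end{proof}

\begin{ex}\label{ex1}
Let $\q=\mathfrak{gl}_6\ltimes(\Lambda^3\kk^6)^*$. Here
$L=(SL_3\times SL_3)\rtimes\mathbb Z/2$, and $W=\mathfrak S_3\wr\mathbb Z/2$
acts on a $4$-dimensional space. Let $p,q$ and $p',q'$ be the basic invariants
of the two copies of $\mathfrak{sl}_3$. The algebra $\kk[\te^*]^W$ needs the
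five generators
\[
 p+p',\quad q+q',\quad (p-p')^2,\quad (p-p')(q-q'),\quad (q-q')^2,
\]
so $W$ is not a reflection group. The first four of them freely generate the
field of invariants.
\end{ex}

\begin{ex}\label{ex2}
If a connected group $G$ acts generically freely on a module $V$ and
$\q=\g\ltimes V^*$, then $\kk(\q^*)^Q=\kk(V)^G$. Now any torus $T_0$ over $\kk$
is the quotient of the unit group of an \'etale algebra $V$ by a subtorus $G$,
and then $\kk(V)^G=\kk(T_0)$. There are irrational tori over $\QQ$ \cite{Vo}.
Thus, without quasi-reductivity, Theorem~\ref{main} fails over $\QQ$ even for
solvable algebras.
\end{ex}

\section{Reductions, and modules with one summand}\label{one}

\noindent
We prove Theorem~\ref{pv} by induction on $\dim A$, for all $\kk$ and $H$
simultaneously. The case $\dim A=0$ is trivial. Put $S=H_v$, and let $V$ be the
space of translations of $A$.

\smallskip
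$1^o$. \emph{Reduction to irreducible modules of reductive groups.}
Suppose that $V'\subset V$ is a proper non-zero submodule over $\kk$. Apply the
induction hypothesis to $H$ acting on $A/V'$, and to the stabiliser of $v+V'$
acting on $v+V'$. Then Lemma~\ref{trans} finishes the proof. So let $V$ be
irreducible. The unipotent radical $R$ of $H$ then acts on $A$ by translations,
either transitively or trivially. In the first case $SR=H$, and
Lemma~\ref{normal} applies with $K=R$. In the second, the same lemma allows us
to replace $H$ by $H/R$. A reductive group has a fixed point in $A$, so we may
take $A=V$.

\smallskip
$2^o$. \emph{Reduction to $\kk=\kb$ and diagram automorphisms.}
Let $G=H^0$, regarded over $\kb$; thus $\Delta=G_v$. The group $\Gamma(H)$ acts
on the based root datum of $G$ through a finite group $\Sigma$, which preserves
the highest weights of $V$ with their multiplicities. Let $\Sigma$ act on $G$
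preserving a pinning, and on $\kb\otimes V$ by permuting a basis of highest
weight vectors. This makes $\kb\otimes V$ a module over the $\kb$-group
$H^*=G\rtimes\Sigma$.

Take elements of $\Gamma(H_v)$ and $\Gamma(H_v^*)$ with the same image in
$\Sigma$. They agree on $\cI(G)$, hence on $\cI(G_v)^\Delta$ by
Lemma~\ref{onto}{\sf (i)}. By Galois theory, their actions on $\cI(G_v)$ differ
by an element of $\Delta$. So $\Gamma(H_v)$ and $\Gamma(H^*_v)$ have the same
image in $\operatorname{Aut}\cI(G_v)\times\Sigma$, and it suffices to treat
$H^*$. From now on $\kk=\kb$ and $H=G\rtimes\Sigma$. Using $1^o$ again, we may
assume that $V=\bigoplus_{i\in I}V_i$, where the $V_i$ are irreducible
$G$-modules permuted transitively by $\Sigma$.

\smallskip
$3^o$. \emph{Changing the centre.}
Suppose that the action on $V$ extends to $\hat H=(G\times T)\rtimes\Sigma$,
where $T$ is a torus. Since $G$ is transitive on the dense orbit,
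$\hat H_v/G_v\simeq T\rtimes\Sigma$ and $\hat H_v=S\hat H_v^0$. Hence
$P(\hat H_v)=P(S)\oplus P(T)$ and $P(\hat H)=P(H)\oplus P(T)$, with $\Delta$
acting trivially on $P(T)$. So $S$ is admissible in $H$ if and only if
$\hat H_v$ is admissible in $\hat H$. By Lemma~\ref{normal}, we may also pass to
a finite covering of $G$, or divide by a normal subgroup contained in $G$ and
acting trivially on $V$. Thus we may assume that
\[
 G=G'\times\Gm^I,
\]
where $G'$ is simply connected semisimple and acts almost faithfully, and
$\Gm^I$ scales the summands.

\smallskip
$4^o$. \emph{Reduction to indecomposable actions.}
Join $i,i'\in I$ if some simple factor of $G'$ acts non-trivially on both $V_i$
and $V_{i'}$. Suppose that this graph has components $1,\dots,r$ with $r>1$.
Then $G=\prod G_c$, $\Delta=\prod\Delta_c$ and $P(S)=\bigoplus P(\Delta_c)$. A
submodule $N$ with $N^\Delta=0$ is the direct sum of the spaces
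$N_c=N\cap P(\Delta_c)$, because $\Delta_c$ acts only on the $c$-th summand. Let
$\Sigma_1$ be the stabiliser of the first component. By induction, there is a
$\Sigma_1$-module $M_1$ with $N_1/\Delta_1\approx M_1$ and
$M_1\oplus P(\Delta_1)^{\Delta_1}\le P(G_1)$. Since $\Sigma$ permutes the
factors of $N/\Delta=\prod N_c/\Delta_c$ transitively, the induced module
$M=\operatorname{Ind}_{\Sigma_1}^\Sigma M_1$ has the required properties. So we
may assume that the graph is connected.

\smallskip
Fix one summand $V_0=E_1\otimes\dots\otimes E_t$, where $E_j$ is a non-trivial
module of a simple factor $L_j$. If $t=0$, then $\dim V=1$ and $P(S)=0$, so let
$t\ge1$. Put
\[
 D=\dim V_0,\qquad d_j=\dim E_j,\qquad e_j=D/d_j,\qquad g_j=\dim L_j .
\]
Let $s_j$ be the number of summands on which $L_j$ acts non-trivially. We say
that $L_j$ is \emph{shared} if $s_j\ge2$. By connectedness, some $L_j$ is shared
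whenever $|I|\ge2$. We call $L_j$ \emph{linear} if it acts as $SL(E_j)$, and
\emph{symplectic} if it acts as $Sp(E_j)$ with $d_j\ge4$.

The next lemma gives equivariant versions of castling and of related standard
reductions, cf.\ \cite{SK,KKTI}.

\begin{lem}\label{castle}
Suppose that some $L_j$ is linear with $2d_j>s_je_j$, or that $|I|\ge2$ and some
$L_j$ is symplectic with $d_j\ge s_je_j$. Then $S$ is admissible.
\end{lem}
\begin{proof}
We drop the subscript $j$. Suppose first that another factor $L_{j'}$ is
$\Sigma$-conjugate to $L$. Then $d_{j'}\ge d$, so $se<2d$ forces $t=2$ and
$s=s_{j'}=1$. Hence $|I|=1$, and $V$ is the space of $d\times d$ matrices with
the action of $SL_d\times SL_d$. Here $\bar\Delta=1$, and Lemma~\ref{crit}
applies.

Otherwise, exactly one of the conjugates $L^a$ $(a\in J)$ of $L$ acts on each
summand. The summands on which $L$ acts are permuted transitively by the
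stabiliser of $L$ in $\Sigma$. Put $y=se$. There are three cases.

\smallskip
$\bullet$ \emph{$L$ is linear, and its stabiliser in $\Sigma$ acts trivially on
it.} Then $V=\bigoplus_aE^a\otimes Y^a$ with $\dim Y^a=y$. By $3^o$, we may
replace each $L^a$ by $GL_d$, so that $H=K\rtimes H_0$. Here $K=(GL_d)^J$, and
$H_0$ permutes the factors of $K$ and acts on $\bigoplus Y^a$.

If $d\ge y$, then $K$ has a dense orbit with connected stabiliser. So $SK=H$,
and Lemmas~\ref{onto}{\sf (i)} and~\ref{normal} apply.

If $d<y$, then $S$ projects isomorphically onto the stabiliser in $H_0$ of a
generic point of $\prod\Gr(d,Y^a)=\prod\Gr(y-d,Y^{a*})$. Hence $S$ is also a
generic stabiliser, with the same $\Delta$, for
$\tilde H=(GL_{y-d})^J\rtimes H_0$ acting on $\bigoplus\kk^{y-d}\otimes Y^{a*}$.
Since $y-d<d$, the induction hypothesis shows that $S$ is admissible in
$\tilde H$. As $P((GL_m)^J)$ is a sum of $m$ copies of the permutation module
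$\QQ^J$, we have $P(\tilde H)\le P(H)$. So $S$ is admissible in $H$.

\smallskip
$\bullet$ \emph{$L$ is linear, and some element of $\Sigma$ induces its outer
automorphism.} Then $V=\bigoplus_a(E^a\otimes Y^a_1\oplus E^{a*}\otimes Y^a_2)$
with $\dim Y^a_1=\dim Y^a_2=y/2<d$. Put $K=\prod L^a$. Contraction gives a
dominant equivariant map $\pi$ from $V$ to the $H/K$-module
$\bigoplus Y^a_1\otimes Y^a_2$, which has smaller dimension. The fibres of $\pi$
over tuples of non-degenerate tensors are $K$-orbits, with stabiliser
$(SL_{d-y/2})^J$. So $SK/K$ is the stabiliser of the generic point $\pi(v)$, and
$\cI(K)\to\cI(K_v)$ is onto. We conclude by induction and Lemma~\ref{normal}.

\smallskip
$\bullet$ \emph{$L$ is symplectic.} Then $V=\bigoplus E^a\otimes Y^a$ with
$y\le d$. We argue in the same way, using $\pi:V\to\bigoplus\Lambda^2Y^a$. By
Witt's theorem, $K$ is transitive on the tuples of injective maps
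$Y^{a*}\to E^a$ in a fibre. The reductive part of $K_v$ is $(Sp_{2m})^J$ with
$m=\lfloor(d-y)/2\rfloor$, embedded in the standard way. So again
$\cI(K)\to\cI(K_v)$ is onto.
\end{proof}

\begin{prop}
If $|I|=1$, then $S$ is admissible.
\end{prop}
\begin{proof}
By Lemma~\ref{castle}, we may assume that Theorem~\ref{SK} applies. We check one
of the conditions of Lemma~\ref{crit}. If there are no semi-invariants, then
$\bar\Delta=1$ by Lemma~\ref{onto}{\sf (ii)}. For the modules in the table, $S$
acts on $P(S)$ through a finite group of diagram automorphisms of $\el$ and
integral automorphisms of its centre. If this group has order at most $2$, then
{\sf (a)} or {\sf (b)} holds. The column $\el$ shows that only the following
cases remain.

\smallskip
$\bullet$ $(SL_8,\Sym^2)$, $(SL_6\times SL_2,\Lambda^2\otimes2)$,
$(E_6\times SL_2,27\otimes2)$, $(Spin_7\times SL_2,8\otimes2)$.
No non-trivial diagram automorphism of $G'$ fixes the highest weight, so
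$\bar S=\bar\Delta$. In the first three cases, $\el$ is $\ty D4$ or $3\ty A1$,
and its group $\mathfrak S_3$ of diagram automorphisms acts on $P(S)$ as a
reflection group. So {\sf (a)} or {\sf (c)} holds. In the last case, $\Delta$
can only change the signs of the basic invariants of degrees $1$ and $3$. So
{\sf (a)} or {\sf (b)} holds.

\smallskip
$\bullet$ $(SL_6,\Lambda^3)$. Take
$v=u_1\wedge u_2\wedge u_3+u_4\wedge u_5\wedge u_6$. Then $\Delta$ preserves the
unordered pair of subspaces $\langle u_1,u_2,u_3\rangle$,
$\langle u_4,u_5,u_6\rangle$. Its image in the automorphism group of the diagram
$2\ty A2$, which is dihedral of order $8$, is generated by an involution
exchanging the two components. Since $\Delta$ is normal in $S$, the image of $S$
lies in the centraliser of this involution, which is $(\mathbb Z/2)^2$. So
{\sf (b)} holds.

\smallskip
$\bullet$ $(SL_3^2\times SL_2,3\otimes3\otimes2)$. Take for $v$ a general pencil
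of diagonal matrices. Then $S^0$ is a maximal torus of $SL_3$. Every permutation
of the three singular members of the pencil is induced by $\Delta$. Thus
$\bar\Delta$ is the Weyl group $\mathfrak S_3$, and {\sf (a)} holds.

\smallskip
$\bullet$ $(SO_n\times SL_m,n\otimes m)$ with $n\ge2m$ and $(n,m)\ne(4,2)$.
Here $H$ acts on $V$ through the image of $O_n\times GL_m$. The generic
stabiliser in the latter group is $O_m\times O_{n-m}$, and $\Delta$ corresponds
to $S(O_m\times O_{n-m})$. So {\sf (a)} or {\sf (b)} holds.

\smallskip
$\bullet$ $(SL_2^3,2\otimes2\otimes2)$, which is the case $(n,m)=(4,2)$. Take
$v=u_1^{\otimes3}+u_2^{\otimes3}$. Then
$\el=\{(t_1,t_2,t_3)\mid\sum t_i=0\}$ and $\bar\Delta=\{\pm1\}$. The group
$\Sigma$ fixes $v$ and permutes the $t_i$. So {\sf (d)} holds.
\end{proof}

\section{Modules with several conjugate summands}\label{many}

\noindent
We keep the notation of Section~\ref{one} and assume that $|I|\ge2$. Distribute
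the dimension of each simple factor equally among the summands on which it acts;
that is, put $c_j=g_j/s_j$. By transitivity, $\dim G=|I|(1+\sum c_j)$, whereas
$\dim V=|I|D$. If $S$ is finite, then $P(S)=0$ and there is nothing to prove. So
we assume that
\begin{equation}\label{count}
 \textstyle\sum_jc_j>D-1 .
\end{equation}

We also need a refined count. Let $K_0$ be the product of some unshared factors
$L_j$, $j\in B$, and put $\tau=\trdeg\kk(V_0)^{K_0}$. Choose for each summand a
conjugate of $K_0$ acting on it, and let $K$ be the product of these conjugates.
General $K$-orbits in $V$ have codimension $|I|\tau$, and this cannot exceed
$\dim G/K$. Hence
\begin{equation}\label{tau}
 \textstyle\tau\le1+\sum_{j\notin B}c_j .
\end{equation}

Inspection of the smallest representations of simple groups shows that
$g_j\le d_j(d_j-1)/2$ whenever $L_j$ is neither linear nor symplectic.

\begin{lem}\label{exc}
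If some $L_j$ is neither linear nor symplectic and $c_j>D/2$, then $S$ is
admissible.
\end{lem}
\begin{proof}
We drop the subscript $j$. The hypothesis reads $2g>sde$, and it implies
$se<d-1$.

If $e=1$, then $G'=L$ by connectedness, and Theorem~\ref{Kim} applies. In its
first case, $\Delta$ is connected by Lemma~\ref{onto}{\sf (ii)}. In the other
two, $\dim P_0\le1$. So Lemma~\ref{crit}{\sf (a)} applies.

Let $e\ge2$. Then $L$ has a dense orbit in $\Gr(e,E)$, where $2\le e\le d-2$.
Apply Theorem~\ref{SK} to $L\times SL_{\min(e,d-e)}$. We find that either $E$ is
orthogonal and $L$ is $SO_d$, $Spin_7$ or $G_2$, or else $(L,E)$ is one of
\[
 (SL_3,\Sym^2),\quad(SL_6,\Lambda^2),\quad(SL_{2m+1},\Lambda^2)\ (m\ge2),\quad
 (Spin_{10},16),\quad(E_6,27).
\]
For the displayed pairs $4g\le d^2$, so $e<d/2$ and $E\otimes\kk^e$ itself
occurs in Theorem~\ref{SK}.

\smallskip
$1^o$. Suppose that $s\ge2$, so that $g>de$. No other $L_{j'}$ is conjugate to
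$L$, since that would give $g<e^2$. Hence $L$ acts on a second summand through a
twist $E'$ of $E$, and it has a dense orbit in $\Gr(e,E)\times\Gr(e,E')$.
Therefore $g\ge2e(d-e)\ge4(d-2)$. Among the above pairs, only $SO_d$ can satisfy
this inequality.

If $E'\simeq E$, the trace of the product of the orthogonal projectors onto two
general subspaces is a non-constant invariant, a contradiction. Otherwise $d=8$,
and the inequalities $g>de$ and $g\ge2e(d-e)$ force $e=2$. Then
$\Lambda^2E\simeq\mathfrak{so}_8\simeq\Lambda^2E'$. For decomposable bivectors
$x,x'$, the function $(x,x')^2/\bigl((x,x)(x',x')\bigr)$ is a non-zero
invariant. If it were constant, $(x,x)$ would be the square of a linear form on
the cone of decomposable bivectors. That form would be
$\mathfrak{so}_8$-invariant, which is impossible. So the case $s\ge2$ does not
occur.

\smallskip
$2^o$. Suppose that $s=1$. We claim that $\sum_{j'\ne j}c_{j'}\le(e^2-1)/2$. If
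$t=2$, this holds because the other factor is shared. If $t\ge3$, then $e=ab$
with $a,b\ge2$, and the sum is at most $a^2+b^2-2\le e^2/4+2\le(e^2-1)/2$. Thus
\eqref{tau}, with $K_0=L$, gives
\[
 \tau\le(e^2+1)/2<e(e+1)/2 .
\]
This excludes orthogonal $E$, in view of the Gram matrix. It excludes
$\Lambda^2\kk^6\otimes\kk^2$, where the Pfaffian is a general binary cubic.

In general, $\tau$ is the codimension in $\mathfrak{gl}_e$ of the projection of
the generic stationary subalgebra for $L\times GL_e$. So the table gives
$\tau=e^2$ for $\Sym^2\kk^3\otimes2$, $27\otimes2$ and $\Lambda^2\kk^5\otimes4$.
It gives $\tau\ge6$ for $\Lambda^2\kk^5\otimes3$ and $16\otimes3$. These five
modules are excluded as well.

There remain $\Lambda^2\kk^{2m+1}\otimes2$ and $16\otimes2$. In both cases
$G'=L^I\times SL_2$. In the first, $L^I$ has a dense orbit in $V$, so $\Delta$
is connected. In the second, $\tau<3$ shows that $\ty G2+\ty A1$ projects onto
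$\mathfrak{sl}_2$. Hence $L\times\Gm$ has a dense orbit in $V_0$, with
stationary subalgebra $\ty G2$. Then $\g_v$ has type $|I|\,\ty G2+\ty A1$. Each
copy of $\ty G2$ is the intersection of $\g_v$ with an ideal of $\g$, and is
therefore $\Delta$-stable. So in both cases $\bar\Delta=1$, and
Lemma~\ref{crit}{\sf (a)} applies.
\end{proof}

By Lemmas~\ref{castle} and~\ref{exc}, we may now assume the following for all
$j$:
\begin{equation}\label{red}
 2d_j\le s_je_j\ \text{ if $L_j$ is linear};\quad
 d_j<s_je_j\ \text{ if $L_j$ is symplectic};\quad c_j\le D/2 .
\end{equation}
(For linear and symplectic factors, the last inequality follows from the first
two.)

\begin{lem}
No prehomogeneous module with $|I|\ge2$ satisfies both \eqref{count} and
\eqref{red}.
\end{lem}
\begin{proof}
Order the factors so that $d_1\ge\dots\ge d_t$. Call $L_j$ \emph{large} if it is
unshared and either linear or symplectic. A large factor has $d_j<e_j$, by
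\eqref{red}. Any other factor has $c_j\le(d_j^2-1)/2$. Since $c_1\le D/2$,
inequality \eqref{count} gives
\begin{equation}\label{rest}
 \textstyle\sum_{j\ge2}c_j>D/2-1 .
\end{equation}
This excludes $t=1$.

\smallskip
$1^o$. Let $t=2$. Then both $c_1$ and $c_2$ exceed $D/2-1$, and $L_1$ is not
large.

If $L_2$ is not large, then $d_2^2-1>d_1d_2-2$. So $d_1=d_2$ and
$c_1+c_2\le D-1$, contrary to \eqref{count}.

If $L_2$ is large and linear, then $d_2^2>d_1d_2/2$, contrary to \eqref{red}.

If $L_2$ is large and symplectic, then $d_1>d_2\ge4$ and
$d_2(d_2+1)>d_1d_2-2$. So $d_1=d_2+1$ is odd, and $L_1$ is shared and not
symplectic. If $L_1$ is linear, then $s_1\ge3$ by \eqref{red}. Otherwise
$c_1\le d_1(d_1-1)/4$. In both cases
$c_1\le(d_1^2-1)/3\le(d_1+1)(d_1-2)/2=D/2-1$, a contradiction.

\smallskip
$2^o$. Let $t\ge3$. By \eqref{rest}, $\sum_{j\ge2}(d_j^2-1)>D/2-1$.

For $t\ge5$ this is impossible, since $D/2\ge2^{t-3}d_2^2\ge(t-1)d_2^2$.

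For $t=4$ we have $D/2\ge d_2^2d_3$, which forces $d_3=d_4=2$. Then
$d_2^2+6>2d_1d_2$, so all $d_j$ equal $2$. Now $\sum c_j\le12<D-1$, contrary to
\eqref{count}.

For $t=3$ the inequality reads $d_2^2+d_3^2-1>d_1d_2d_3/2$. Its solutions are
$(3,3,3)$, $(3,2,2)$ and $(n,n,2)$ with $n\ge2$. For $(3,3,3)$ we have
$\sum c_j\le24<D-1$. For $(3,2,2)$, the factor $L_1$ is not large by
\eqref{red}, so $\sum c_j\le10<D-1$.

Consider finally $(n,n,2)$. If $n\ge3$, then \eqref{count} gives
$c_1,c_2>n^2-3\ge n(n+1)/2$. Hence $L_1$ and $L_2$ are linear and unshared. If
$n=2$, then \eqref{count} allows at most one shared factor, and we reach the
same conclusion after renumbering. Thus $L_3=SL_2$ is shared. Apply \eqref{tau}
with $K_0=L_1\times L_2$. The determinant of a pencil of $n\times n$ matrices is
a general binary form of degree $n$. Hence $n+1\le\tau\le1+3/2$, which is
absurd.
\end{proof}

This completes the proof of Theorem~\ref{pv}, and with it that of
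Theorem~\ref{main}.

\end{document}
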